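\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\laurent}[2]{#1(\!( #2 )\!)}
\newcommand{\power}[2]{#1[\![ #2 ]\!]}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}

\numberwithin{equation}{subsubsection}

\begin{document}

\title[Modular functions and series with polynomial exponents]{Modular
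functions in characteristic $p$ and algebraic independence of series
with polynomial exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Laurent series in characteristic $p$ that are algebraic over
the field generated by the variable $q$ and the modular invariant
$j(q)$.  We show that, unless such a series is an algebraic function of
$q$, the closure of its support in the topology of arithmetic
progressions contains $\gg\sqrt{N}$ integers of absolute value at most
$N$.  The exponent is optimal.  We deduce that $\sum q^{n^2}$ and
$\sum q^{n^3}$ are algebraically independent over $\FF_p(q)$ for every
prime $p$, and that $n^3$ may be replaced by any integer-valued
polynomial of degree at least $3$ with positive leading coefficient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Modular functions in characteristic $p$}

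\subsubsection{Notation}
Fix a prime $p$ and an algebraically closed field $\FF$ of
characteristic $p$, and put $\LL := \laurent{\FF}{q}$.  The support of
$f = \sum c_n q^n \in \LL$ is $\Supp(f) := \{ n \mid c_n \neq 0\}$.  We
write $J = q^{-1} + 744 + \cdots \in \laurent{\ZZ}{q}$ for the modular
invariant and $j \in \LL$ for its reduction.

\subsubsection{The field $\cM$}
Let $\cM$ be the algebraic closure of $\FF(j)$ in $\LL$.  This field has
transcendence degree $1$, yet it contains the reduction of every
modular form of integral or half-integral weight and of any level
(see \S\ref{SSS:Forms}).  In particular it contains
$\sum_{n \geq 1} q^{n^2}$.  The basic transcendence result about $\cM$
is due to J.~F.~Voloch.

\begin{theorem}[{Voloch \cite{voloch}}] \label{T:Voloch}
The series $q$ and $j$ are algebraically independent over $\FF$.
\end{theorem}

D.~S.~Thakur \cite{thakur} and J.-P.~Allouche and Thakur \cite{allthak}
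gave other proofs, based on G.~Christol's description \cite{christol} of
algebraic series by finite automata.  Our aim is to recognize series
that are transcendental over the larger field $\FF(q,j)$, to which
Christol's criterion does not apply.

\subsubsection{Closed sets of integers}
We call $T \subseteq \ZZ$ \emph{closed} if its complement is a union of
residue classes $a + M\ZZ$.  The \emph{closure} of a set $S$ thus
consists of the integers that lie in $S + M\ZZ$ for every $M \geq 1$.
For example, the squares form a closed set.

Our main result, proved as Theorem~\ref{T:Main}, is the following.

\begin{theorem} \label{T:MainIntro}
Let $g \in \LL$ be algebraic over $\FF(q,j)$ and transcendental over
$\FF(q)$.  Let $T$ be a closed set containing $\Supp(g)$.  Then there is
a constant $c > 0$ such that, for all sufficiently large $N$,
\[
  \#\bigl( T \cap [-N,N] \bigr) \geq c\sqrt{N}.
\]
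\end{theorem}

The series $\sum q^{n^2}$ shows that the bound is optimal up to the
value of $c$.  Algebraic functions of $q$ must be excluded, since
$\sum_{m \geq 0} q^{p^{3m}}$ is algebraic and is supported on cubes.

\subsubsection{Connection with coefficients of modular forms}
For reductions of modular forms one can count the support itself.
J.~Bella\"iche, B.~Green, and K.~Soundararajan \cite{bgs} obtained
$\gg \sqrt{N}/\log\log N$ non-zero coefficients for weakly holomorphic
forms of half-integral weight.  For the partition function modulo $2$,
the exponents $1/2$, $3/4$, and $4/5$ were reached in \cite{onoswam},
\cite{wang}, and \cite{multi}, in the last two cases up to logarithmic
factors.  The key lemma of \cite{multi} bounds by $O(Q^3)$ the sum of
the least exponents that occur in certain residue classes modulo a power
$Q$ of $2$.  Our proof ends with an inequality of the same shape.

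These results concern elements of $\cM$.  Algebraic independence over
$\FF(q)$ requires us to treat series that depend algebraically on both
$q$ and $j$, and most of our work goes into separating the two
variables.

\subsection{Algebraic independence of series with polynomial exponents}

\subsubsection{The series of $d$-th powers}
For $d \geq 2$ put
\[
  \vartheta_d := \sum_{n \geq 1} q^{n^d} \in \power{\FF_p}{q}.
\]
Each $\vartheta_d$ is transcendental over $\FF_p(q)$, by Christol's
theorem and the results of R.~W.~Ritchie \cite{ritchie} and A.~Cobham
\cite{cobham} on sets recognized by automata.  The next question is
whether two of them can be algebraically dependent.

Over $\CC$ one can approach this question through the behavior of the
series near roots of unity.  There is no such tool modulo $p$, and
independence need not survive reduction: the Eisenstein series $E_4$ and
$E_6$ are algebraically independent over $\CC$ but dependent modulo
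every prime.  To our knowledge the question has been open even for
$\vartheta_2$ and $\vartheta_3$.  We answer it for all pairs that
include $\vartheta_2$, as a special case of the next theorem (proved as
Theorem~\ref{T:Poly}).

\begin{theorem} \label{T:PolyIntro}
Let $P \in \QQ[X]$ have degree at least $3$ and positive leading
coefficient, and assume that $P(\ZZ) \subseteq \ZZ$.  Let
$g = \sum_{n \geq 1} a_n q^{P(n)}$ with arbitrary $a_n \in \FF$.
\begin{enumerate}
\item[(a)] Either $g$ is algebraic over $\FF(q)$, or $q$, $f$, $g$ are
algebraically independent over $\FF$ for every non-constant $f \in \cM$.
\item[(b)] If $a_n \neq 0$ for all large $n$, the second alternative
holds.
\end{enumerate}
In particular, $\vartheta_2$ and $\vartheta_d$ are algebraically
independent over $\FF_p(q)$ for every prime $p$ and every $d \geq 3$.
\end{theorem}

\subsubsection{Special values}
It follows that the elements $\sum t^{-n^2}$ and $\sum t^{-n^3}$ of
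$\laurent{\FF_p}{1/t}$ are algebraically independent over $\FF_p(t)$.
Likewise, if $\alpha$ is the Tate period of an elliptic curve over a
global function field $k$, then $\alpha$ and $\sum \alpha^{n^3}$ are
algebraically independent over $k$ (Corollary~\ref{C:Values}).  The
transcendence of $\alpha$ alone is Voloch's theorem.

\subsubsection{Limits of the method}
Our argument needs one of the two series to be modular.  It does not
decide whether $\vartheta_3$ and $\vartheta_4$ are algebraically
independent.  We also do not know whether Theorem~\ref{T:MainIntro}
holds with $\Supp(g)$ in place of $T$.

\subsection{Methods of proof}

\subsubsection{Sections and their Galois group}
Let $Q$ be a power of $p$.  A section of a series is the part whose
exponents lie in one residue class.  In \S\ref{S:Sections} we show that
the sections modulo $Q$ of $1, j, \dots, j^{Q-1}$ have height $O(Q^2)$
and lie in a Galois extension of $\FF(j)$, whose group multiplies the
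residue classes by squares of units.  This action reflects J.-I.~Igusa's
irreducibility theorem \cite{igusa}.  We obtain it from the
$q$-expansion principle of P.~Deligne and M.~Rapoport \cite{dr}, as
C.-S.~Radu did in his proof of Subbarao's conjecture \cite{radu}.

\subsubsection{Double sections}
If $g$ depends on both $q$ and $j$, a Galois conjugate of a section of
$g$ need not be a section of $g$.  In \S\ref{S:Double} we cut $g$ into
finer pieces $g_{i,n}$, with one residue class for each variable, and
these are permuted by a large Galois group.  Their supports need not lie
in $\Supp(g)$.  They do lie in every closed set containing $\Supp(g)$,
because partial derivatives with respect to $q$ commute with sections to
all moduli.

\subsubsection{The proof of Theorem~\ref{T:MainIntro}}
Some non-zero $g_{i,n}$ has $\gg Q$ conjugates, supported in distinct
classes modulo $Q$.  If $T$ is too sparse, many of them are very small,
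together with their partial derivatives.  In \S\ref{S:Density} we
measure this by a valuation that takes all the derivatives into account.
It satisfies a Liouville inequality, which bounds the sum of the
valuations of these conjugates by $O(Q^3)$.

\section{Notation and preliminaries}

\subsection{Table of symbols}
\begin{center}
\begin{tabular}{l@{\hspace{5pt}$=$\hspace{5pt}}p{3.6in}}
$\FF$ & an algebraically closed field of characteristic $p$ \\
$\LL$ & $\laurent{\FF}{q}$, with $q$-adic valuation $\ord$ \\
$Q$ & a power $p^r$, $r \geq 1$ \\
$\varphi$ & Euler's function \\
$E_k$, $\Delta$ & normalized Eisenstein series and discriminant form \\
$J$, $j$ & $E_4^3/\Delta$ and its reduction modulo $p$ \\
$\cM$ & algebraic closure of $\FF(j)$ in $\LL$ \\
$\cA$ & separable closure of $\FF(q,j)$ in $\LL$ \\
$[f]_{a,M}$ & $\sum_{n \equiv a \bmod M} c_n q^n$, for $f = \sum c_n q^n$ \\
$[f]_a$ & $[f]_{a,Q}$
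\end{tabular}
\end{center}

\subsection{Preliminaries}

\subsubsection{Sections} \label{SSS:Sections}
If $p \nmid M$, then
$[f]_{a,M} = M^{-1}\sum_{\zeta^M = 1} \zeta^{-a} f(\zeta q)$.  For the
modulus $Q$ we use instead the ring homomorphism
\[
  \LL \to R_Q := \LL[w]/(w^Q - 1), \qquad
  f \mapsto f(qw) := \sum_{a \bmod Q} [f]_a\, w^a .
\]
Since $Q$-th powers are supported on $Q\ZZ$, we have
$[q^i f c^Q]_a = q^i [f]_{a-i}\, c^Q$ for all $f, c \in \LL$.

\subsubsection{Separability} \label{SSS:Sep}
Let $x \in \LL$ satisfy $dx/dq \neq 0$, as $q$ and $j$ do.  Then every
$f \in \LL$ that is algebraic over $\FF(x)$ is separable over it.
Otherwise $R(x,f) = 0$ for an irreducible $R \in \FF[X,Y]$ with
$\partial R/\partial Y = 0$.  Differentiating with respect to $q$ shows
that $R$ divides $\partial R/\partial X$.  Hence
$\partial R/\partial X = 0$ and $R$ is a $p$-th power, which is absurd.

It follows that $\cM(q) \subseteq \cA$ and that $\cA$ is the separable
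closure of $\cM(q)$ in $\LL$.  If $E \subseteq \cA$ is a finite
extension of $\FF(q,j)$, then $q$, $j$ is a separating transcendence
basis of $E$ by Theorem~\ref{T:Voloch}, and so
\begin{equation} \label{E:pBasis}
  E = \bigoplus_{0 \leq i,k < Q} q^i j^k E^Q .
\end{equation}

In the next lemma $\fp$ is a prime above $p$ of a number field
$K \subseteq \CC$.  We embed its residue field in $\FF$ and denote
reduction by a bar.

\begin{lemma} \label{L:Reduction}
Let $\psi$ be a meromorphic function with at most $b$ poles, counted
with multiplicity, on a compact modular curve.  Suppose that its
expansion lies in $\laurent{K}{q}$ and has $\fp$-integral coefficients.
Then $\overline{\psi} \in \cM$.  If $\overline{\psi}$ is not constant,
then $j$ has degree at most $b$ over $\FF(\overline{\psi})$.
\end{lemma}

\begin{proof}
We may assume that $\overline{\psi}$ is not constant.  The function
field of the curve has degree at most $b$ over $\CC(\psi)$, so
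$R(\psi,J) = 0$ for a non-zero $R \in \CC[X,Y]$ with $\deg_Y R \leq b$.
This is a linear system over $K$ in the coefficients of $R$.  We may
therefore take $R \in K[X,Y]$, and scale it to be $\fp$-integral with
$\overline{R} \neq 0$.  Both assertions follow from
$\overline{R}(\overline{\psi},j) = 0$, since $\overline{\psi}$ and $j$
are transcendental over $\FF$.
\end{proof}

\subsubsection{Reductions of modular forms} \label{SSS:Forms}
We have $E_k \equiv 1 \pmod{p}$, where $k = p-1$ if $p \geq 5$ and
$k = 4$ otherwise.  Applying Lemma~\ref{L:Reduction} to
$E_k^{12}/\Delta^k$ gives $\overline{\Delta} \in \cM$.  Any modular form
of integral or half-integral weight has a power which is a modular
function times a power of $\Delta$.  So if its coefficients are
$\fp$-integral, its reduction lies in $\cM$.

For $p$ odd, $1 + 2\vartheta_2$ is the reduction of a form of weight
$1/2$.  For $p = 2$, so is
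$\vartheta_2 - \vartheta_2^4 = \sum_{n \geq 0} q^{(2n+1)^2}$.  Thus
$\vartheta_2 \in \cM$ for all $p$.

\subsubsection{Heights} \label{SSS:Heights}
We regard $\FF(q,j)$ as the function field of $\PP^2$, with the places
given by irreducible curves, weighted by their degrees.  For a finite
family $f_1, \dots, f_s$ in its separable closure, let
$h(f_1, \dots, f_s)$ be the absolute logarithmic Weil height of the
point $(1 : f_1 : \dots : f_s)$; see \cite[Ch.~1]{bomgub}.  It is the
weighted sum over all places $v$ of
$\log\max(1, |f_1|_v, \dots, |f_s|_v)$.  Every place is ultrametric and
trivial on $\FF$.  We use two standard facts.
\begin{itemize}
\item If $f_i = a_i/a_0$ with $a_0, \dots, a_s \in \FF[q,j]$ relatively
prime, then $h(f_1, \dots, f_s)$ is the largest total degree of the
$a_i$.
\item (Gauss's lemma.)  The projective height of the coefficient vector
of a polynomial is additive in products.
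\end{itemize}
In particular, if $a_0 X^m + \dots + a_m$ is the minimal polynomial of
$f$, with relatively prime $a_i \in \FF[q,j]$, then
\begin{equation} \label{E:MinPoly}
  \max_i \deg a_i = m\, h(f).
\end{equation}

\section{Sections of modular functions} \label{S:Sections}

\subsection{The Galois group of the sections}

\subsubsection{Sections in characteristic zero} \label{SSS:CharZero}
Let $F$ be $E_4^3$ or $\Delta$, viewed as a function of $\tau$ with
$q = e^{2\pi i\tau}$.  Then
\[
  [F]_a = \frac{1}{Q}\sum_{b \bmod Q} e^{-2\pi i ab/Q} F(\tau + b/Q).
\]
Let $\gamma \in \Gamma_0(Q^2)$ have diagonal entries $u$ and $v$, in
this order, so that $uv \equiv 1 \pmod{Q^2}$.  Multiplying out shows
that
\[
  \begin{pmatrix} 1 & b/Q \\ 0 & 1 \end{pmatrix} \gamma
  \begin{pmatrix} 1 & -v^2b/Q \\ 0 & 1 \end{pmatrix} \in \SL_2(\ZZ),
\]
and therefore
\begin{equation} \label{E:Diamond}
  [F]_a \big|_{12}\, \gamma = [F]_{u^2a}.
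\end{equation}
Thus $[F]_a$ is a holomorphic modular form of weight $12$ for
$\Gamma(Q^2)$, with integer coefficients.  Every unit modulo $Q$ occurs
as $u$ for some $\gamma$.

\subsubsection{The field $I_Q$}
For $a \in \ZZ/Q\ZZ$, define elements of $\laurent{\ZZ}{q}$ by
\[
  \tilde{A}_a := [E_4^3]_a/\Delta, \qquad \tilde{B}_a := [\Delta]_a/\Delta .
\]
Let $A_a, B_a \in \LL$ be their reductions, and let $I_Q$ be the field
they generate over $\FF$.  It contains $j = \sum_a A_a$.  In variables
$Z$, $X_a$, $Y_a$ we form the product
\[
  \tilde{\cN} := \prod_{u \in (\ZZ/Q\ZZ)^\times}
  \Bigl( Z + \sum_a \tilde{A}_{u^2a} X_a + \sum_a \tilde{B}_{u^2a} Y_a \Bigr),
\]
and we denote its reduction by $\cN$.

\begin{lemma} \label{L:NormForm}
The coefficients of $\cN$ lie in $\FF_p(j)$, and as a family they have
height at most $2Q^2\varphi(Q)$.
\end{lemma}

\begin{proof}
By \eqref{E:Diamond}, each coefficient $\psi$ of $\tilde{\cN}$ is the
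quotient of a holomorphic form of weight $12\varphi(Q)$ for
$\Gamma_0(Q^2)$ by $\Delta^{\varphi(Q)}$.  Its expansion lies in
$\laurent{\ZZ}{q}$, so $\psi \in \QQ(J(q), J(q^{Q^2}))$ by
\cite[Prop.~12.7]{cox}.

Let $\Lambda$ be the $p$-adic completion of $\laurent{\ZZ}{q}$, and let
$\Lambda_0$ be the closure in $\Lambda$ of the local ring
$\ZZ[J]_{(p)}$.  Both are complete discrete valuation rings with
uniformizer $p$.  Their residue fields are $\laurent{\FF_p}{q}$ and
$\FF_p(j)$.  By Kronecker's congruence \cite[Thm.~11.18]{cox}, the
modular polynomial $\Phi_p(J,Y)$ reduces to $(j^p - Y)(j - Y^p)$, which
has $j^p$ as a simple root.  By Hensel's lemma this root has a unique
lift to $\Lambda$, and the lift lies in $\Lambda_0$.  Hence
$J(q^p) \in \Lambda_0$.

The substitution $q \mapsto q^p$ is continuous and preserves units, so
it maps $\Lambda_0$ into itself.  Thus $J(q^{Q^2}) \in \Lambda_0$, and
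$\psi \in \Lambda_0[1/p] \cap \Lambda = \Lambda_0$.  This proves the
first assertion.

The height in question is the degree of the least common multiple of the
polar divisors of the coefficients on the $j$-line.  Some
$\overline{\FF}_p$-linear combination $\overline{\psi}$ of the
coefficients has exactly this polar divisor, since only finitely many
proper subspaces must be avoided.  Lift it to a combination $\psi$ of
the coefficients of $\tilde{\cN}$, with algebraic integers as scalars.
On $X_0(Q^2)$ the number of poles of $\psi$ is at most
\[
  \varphi(Q)\,[\SL_2(\ZZ) : \Gamma_0(Q^2)] \leq 2Q^2\varphi(Q).
\]
By Lemma~\ref{L:Reduction}, this also bounds the degree of
$\overline{\psi}$ as a rational function of $j$.
\end{proof}

We need the following case of the $q$-expansion principle.  See also
\cite{radu}.

\begin{theorem}[{Deligne--Rapoport \cite[VII, Cor.~3.12]{dr}}] \label{T:DR}
Let $M$ be a power of $p$, and let $\pi$ be the prime above $p$ of
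$\ZZ[e^{2\pi i/M}]$.  Let $F$ be a holomorphic modular form of integral
weight $k$ for $\Gamma(M)$ whose Fourier coefficients at $\infty$ all
lie in $\pi$.  Then for every $\gamma \in \Gamma_0(M)$, the Fourier
coefficients of $F|_k\,\gamma$ are congruent to $0$ modulo $\pi$.
\end{theorem}

\begin{proposition} \label{P:Galois}
The field $I_Q$ is a finite Galois extension of $\FF(j)$.  There is a
surjective homomorphism $u \mapsto \sigma_u$ from $(\ZZ/Q\ZZ)^\times$ to
$\Gal(I_Q/\FF(j))$ such that
\[
  \sigma_u(A_a) = A_{u^2a}, \qquad \sigma_u(B_a) = B_{u^2a}.
\]
\end{proposition}

\begin{proof}
Let $R$ be a polynomial with integer coefficients, of degree at most
$m \geq 1$, whose reduction vanishes at the family $(A_a,B_a)$.  Then
$\Delta^m R(\tilde{A}_a,\tilde{B}_a)$ is a holomorphic form for
$\Gamma(Q^2)$ with coefficients in $p\ZZ$.  By Theorem~\ref{T:DR} and
\eqref{E:Diamond}, the reduction of $R$ also vanishes at
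$(A_{u^2a},B_{u^2a})$.  Since $\laurent{\FF_p}{q}$ and $\FF$ are
linearly disjoint over $\FF_p$, the same holds for relations with
coefficients in $\FF$.  Thus the automorphisms $\sigma_u$ exist.  They
fix $j = \sum_a A_a$, and $\sigma_{uv} = \sigma_u\sigma_v$.

Each $A_a$ and $B_a$ is a root of a monic polynomial in $Z$ obtained by
specializing the other variables of $\cN$.  By Lemma~\ref{L:NormForm}
and \S\ref{SSS:Sep}, the extension $I_Q/\FF(j)$ is finite and separable.
An $\FF(j)$-embedding of $I_Q$ into an algebraic closure fixes $\cN$.
By unique factorization it carries the factor of $\cN$ indexed by $1$ to
the factor indexed by some $u$, and so it equals $\sigma_u$.
\end{proof}

\subsection{Heights of sections}

\begin{proposition} \label{P:Heights}
The series $[j^k]_n$, for $0 \leq k < Q$ and $n \in \ZZ/Q\ZZ$, have the
following properties.
\begin{enumerate}
\item[(a)] They lie in $I_Q$, and $\sigma_u [j^k]_n = [j^k]_{u^2n}$.
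\item[(b)] The family of all of them has height at most $4pQ^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $R_Q$ put $A := \sum A_a w^a$ and $B := \sum B_a w^a$.  Then
$j(qw)B = A$, and $B^Q = (\sum B_a)^Q = 1$.  Consequently
\[
  \sum_n [j^k]_n\, w^n = j(qw)^k = A^k B^{k'},
\]
where $0 \leq k' < Q$ and $k' \equiv -k \pmod{Q}$.  Applying $\sigma_u$
to the coefficients of $A$ and $B$ has the same effect as substituting
$w^{u^{-2}}$ for $w$.  This proves (a).

Let $h_Q$ be the height of the family $(A_a,B_a)$.  All $\varphi(Q)$
factors of $\cN$ have the same coefficients up to order.  Gauss's lemma
and Lemma~\ref{L:NormForm} therefore give $h_Q \leq 2Q^2$.

Write $Q = p^r$ and expand $k$ and $k'$ in base $p$.  Then $A^kB^{k'}$
is a product that contains, for each $0 \leq s < r$, at most $2(p-1)$
factors equal to $A^{p^s}$ or $B^{p^s}$.  In
$A^{p^s} = \sum A_a^{p^s} w^{ap^s}$ the monomial $w^{ap^s}$ depends only
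on $a$ modulo $Q/p^s$.  Hence the non-zero coefficients of $A^{p^s}$ are
$p^s$-th powers of the series $A_a$ formed with the modulus $Q/p^s$, and
likewise for $B$.  Applying the ultrametric inequality at each place, we
bound the height in (b) by
\[
  2(p-1)\sum_{s=0}^{r-1} p^s h_{Q/p^s}
  \leq 4(p-1)Q^2 \sum_{s \geq 0} p^{-s} = 4pQ^2. \qedhere
\]
\end{proof}

\section{Galois theory of double sections} \label{S:Double}

\subsection{Partial derivatives}

\subsubsection{Definition}
By Theorem~\ref{T:Voloch}, $q$ is transcendental over $\cM$.  Since
$\cA$ is separable algebraic over $\cM(q)$, Hensel's lemma provides a
unique $\cM$-algebra homomorphism
\[
  \Theta : \cA \to \power{\cA}{\eps}, \qquad
  \Theta(f) = \sum_{m \geq 0} \partial_m(f)\,\eps^m,
\]
such that $\Theta(q) = q(1+\eps)$ and $\partial_0(f) = f$ for all $f$.
The $\partial_m$ are, up to powers of $q$, the Hasse derivatives with
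respect to $q$ for which modular functions are constants.

The next lemma is a form of Eisenstein's theorem.

\begin{lemma} \label{L:Eisenstein}
For each $f \in \cA$ there is an integer $\rho \geq 1$ such that
$\ord \partial_m(f) \geq -\rho(m+1)$ for all $m \geq 0$.
\end{lemma}

\begin{proof}
Choose $R \in \cM[X,Y]$ with $R(q,f) = 0$ and
$e := (\partial R/\partial Y)(q,f) \neq 0$.  Then $\Theta(f) - f$ is the
unique root in $\eps\power{\LL}{\eps}$ of
\[
  e^{-1}R\bigl(q(1+\eps), f + Z\bigr) = Z + \sum r_{ab}\,\eps^a Z^b .
\]
The sum is finite, $r_{ab} \in \LL$, and each term has $a \geq 1$ or
$b \geq 2$.  Substitute $Z = q^sZ_1$ and $\eps = q^{2s}\eps_1$, and
divide by $q^s$.  For $s$ large the new equation has coefficients in
$\power{\FF}{q}$.  Solving it recursively for $Z_1$ as a series in
$\eps_1$, we obtain coefficients in $\power{\FF}{q}$.  Hence
$\ord \partial_m(f) \geq s - 2sm$ for $m \geq 1$.
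\end{proof}

\begin{proposition} \label{P:Commute}
For $f \in \cA$ and all $a$, $M$, $m$, we have $[f]_{a,M} \in \cA$ and
\[
  \partial_m\bigl([f]_{a,M}\bigr) = [\partial_m(f)]_{a,M}.
\]
\end{proposition}

\begin{proof}
By the Chinese remainder theorem we may assume that $M$ is prime to $p$
or is a power of $p$.

Suppose that $p \nmid M$.  For $\zeta^M = 1$, let $t_\zeta$ be the
automorphism $f(q) \mapsto f(\zeta q)$ of $\LL$.  By
Lemma~\ref{L:Reduction} the non-constant series $j(q^M)$ lies in $\cM$,
so $\cM$ is the algebraic closure of $\FF(j(q^M))$ in $\LL$.  As
$t_\zeta$ fixes $j(q^M)$, it preserves $\cM$, and hence also $\cM(q)$
and $\cA$.  Let $t_\zeta$ act on $\power{\cA}{\eps}$ coefficientwise.
Then $t_\zeta\Theta t_\zeta^{-1}$ has the properties that characterize
$\Theta$.  Thus $t_\zeta$ commutes with every $\partial_m$, and the
claim follows from \S\ref{SSS:Sections}.

Suppose that $M = Q$.  By \eqref{E:pBasis} we can write
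$f = \sum_{i,k<Q} q^i j^k c_{ik}^Q$ with $c_{ik} \in \cA$.  Then
$[f]_a = \sum q^i [j^k]_{a-i}\, c_{ik}^Q$.  Since
$[j^k]_{a-i} \in \cM$ by Proposition~\ref{P:Heights}, we have
$[f]_a \in \cA$, and
\begin{align*}
  \Theta(f) &= \sum_{i,k} q^i(1+\eps)^i j^k\, \Theta(c_{ik})^Q, \\
  \Theta([f]_a) &= \sum_{i,k} q^i(1+\eps)^i [j^k]_{a-i}\, \Theta(c_{ik})^Q.
\end{align*}
The coefficients of $\Theta(c_{ik})^Q$ are $Q$-th powers in $\LL$.  So
the second line is obtained from the first by taking the section of each
coefficient.
\end{proof}

\begin{corollary} \label{C:Closed}
Let $T$ be closed.  The $\FF$-vector space of all $f \in \cA$ with
$\Supp(f) \subseteq T$ is stable under all sections and all
$\partial_m$.
\end{corollary}

\begin{proof}
A series is supported in $T$ exactly when $[f]_{a,M} = 0$ for every
class $a + M\ZZ$ disjoint from $T$.  Now apply
Proposition~\ref{P:Commute}.
\end{proof}

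\subsection{Double sections}

\subsubsection{Definition} \label{SSS:Double}
Fix a non-zero $g \in \cA$.  Put $E := \FF(q,j,g)$ and
$\delta := [E : \FF(q,j)]$.  For each $Q$, the decomposition
\eqref{E:pBasis} gives unique $c_{ik} \in E$ such that
\[
  g = \sum_{0 \leq i,k < Q} q^i j^k c_{ik}^Q .
\]
For $0 \leq i < Q$ and $n \in \ZZ/Q\ZZ$, we define the \emph{double
section}
\begin{equation} \label{E:Double}
  g_{i,n} := q^i \sum_{k=0}^{Q-1} [j^k]_n\, c_{ik}^Q \in E I_Q .
\end{equation}
By the definition of $\Theta$,
\begin{equation} \label{E:ThetaDouble}
  \Theta(g_{i,n}) = q^i(1+\eps)^i \sum_{k=0}^{Q-1} [j^k]_n
  \sum_{l \geq 0} \partial_l(c_{ik})^Q \eps^{lQ}.
\end{equation}

The following finiteness statement is the one behind Christol's theorem
and its extension to several variables \cite{christol}, \cite{sharwood}.

\begin{lemma} \label{L:Christol}
There is a finite dimensional $\FF$-subspace $W \subseteq E$ that
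contains the elements $c_{ik}$ for all $Q$.
\end{lemma}

\begin{proof}
Let $e_1 = g, e_2, \dots, e_\delta$ be a basis of $E$ over $\FF(q,j)$.
By separability the $e_t^p$ also form a basis.  Hence
$be_s = \sum_t r_{st}e_t^p$ for some $b, r_{st} \in \FF[q,j]$ with
$b \neq 0$.  The elements $f_s := e_s/b$ satisfy
$f_s = \sum_t b^{p-2}r_{st}f_t^p$.  Let $D$ bound the total degrees of
$b$ and of all $b^{p-2}r_{st}$.  Let $W$ consist of the sums
$\sum_s r_sf_s$ with $r_s \in \FF[q,j]$ of total degree at most $D$.
Then $g = bf_1 \in W$.

Any element of $W$ is a combination of the $f_t^p$ with polynomial
coefficients of degree at most $2D$.  Each such polynomial has the form
$\sum_{i,k<p} q^ij^k r_{ik}^p$ with $\deg r_{ik} \leq 2D/p \leq D$.
Thus every element of $W$ can be written as
$\sum_{i,k<p} q^ij^k c^p_{ik}$ with all $c_{ik} \in W$.  The lemma
follows by iteration.
\end{proof}

\begin{proposition} \label{P:DoubleBounds}
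There are positive integers $C_1$ and $\rho$, depending only on $g$,
such that the following hold for all $Q$, $i$, $n$, and all $m \geq 0$.
\begin{enumerate}
\item[(a)] The degree of $g_{i,n}$ over $\FF(q,j)$ is at most
$\delta Q$, and $h(g_{i,n}) \leq C_1Q^2$.
\item[(b)] $\ord \partial_m(g_{i,n}) \geq -\rho m - (\rho+1)Q$.
\item[(c)] If $T$ is a closed set containing $\Supp(g)$, then
$\partial_m(g_{i,n})$ is supported in $T \cap (i + n + Q\ZZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The degree bound follows from Proposition~\ref{P:Galois}.  Let $h_W$ be
the height of a basis of $W$.  By \eqref{E:Double},
Proposition~\ref{P:Heights}(b), and the ultrametric inequality,
\[
  h(g_{i,n}) \leq Q + 4pQ^2 + Qh_W .
\]
This proves (a).

Choose $\rho$ so that Lemma~\ref{L:Eisenstein} holds for a basis of $W$,
and hence for all of $W$.  Only terms with $lQ \leq m$ contribute to the
coefficient of $\eps^m$ in \eqref{E:ThetaDouble}.  Since
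$\ord [j^k]_n \geq -Q$, each of them has order at least
$-Q - \rho(l+1)Q$.  This proves (b).

Equation \eqref{E:ThetaDouble} also shows that $\partial_m(g_{i,n})$ is
supported in $i + n + Q\ZZ$.  Put $g_i := q^i\sum_k j^kc_{ik}^Q$, so
that $g_{i,n} = [g_i]_{i+n}$.  We have
\[
  \Theta(g) \equiv \sum_{i=0}^{Q-1} (1+\eps)^i g_i \pmod{\eps^Q}.
\]
The polynomials $(1+\eps)^i$, $0 \leq i < Q$, form a basis of
$\FF_p[\eps]/(\eps^Q)$.  So each $g_i$ is an $\FF_p$-linear combination
of $\partial_0(g), \dots, \partial_{Q-1}(g)$.  By
Corollary~\ref{C:Closed}, the series $g_i$, $g_{i,n}$, and
$\partial_m(g_{i,n})$ are all supported in $T$.
\end{proof}

\subsection{The Galois action}
We keep the notation of \S\ref{SSS:Double} and now assume that $g$ is
transcendental over $\FF(q)$.

\begin{lemma} \label{L:Nonzero}
Let $Q_0$ be a power of $p$ larger than $[E : \FF(q,g)]$.  For every
$Q \geq Q_0$ there are $i$ and $n$ with $g_{i,n} \neq 0$ and
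$n \not\equiv 0 \pmod{Q_0}$.
\end{lemma}

\begin{proof}
The degree $[E : \FF(q,g)]$ is finite, since both fields have
transcendence degree $2$.  By \eqref{E:pBasis}, the field $E$ has degree
$Q_0$ over $E^{Q_0}(q)$.  Therefore $g \notin E^{Q_0}(q)$.

We have $R_Q = \LL[w]/(w-1)^Q$, and $y := j(qw)$ satisfies
\[
  y \equiv j + (w-1)\,q\,\frac{dj}{dq} \pmod{(w-1)^2}.
\]
As $dj/dq \neq 0$, the powers $1, y, \dots, y^{Q-1}$ form an $\LL$-basis
of $R_Q$.  Those with exponent divisible by $Q_0$ lie in the subalgebra
$\LL[w^{Q_0}]$.  This subalgebra has dimension $Q/Q_0$, so they form a
basis of it.

If the lemma fails, then for every $i$ the element
\[
  \sum_n g_{i,n}\, w^n = q^i\sum_k c_{ik}^Q\, y^k
\]
lies in $\LL[w^{Q_0}]$.  Hence $c_{ik} = 0$ unless $Q_0 \mid k$.  This
gives $g \in E^{Q_0}(q)$, a contradiction.
\end{proof}

\begin{proposition} \label{P:Orbit}
Let $Q$, $i$, $n$ be as in Lemma~\ref{L:Nonzero}.  There are at least
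$Q/(8\delta Q_0)$ classes $n'$ modulo $Q$ such that $g_{i,n'}$ is
conjugate to $g_{i,n}$ over $E$.  These conjugates are pairwise
distinct.
\end{proposition}

\begin{proof}
Since $q$ is transcendental over $I_Q$, the Galois group of $I_Q(q)$
over $\FF(q,j)$ is $\Gal(I_Q/\FF(j))$.  Restriction identifies
$\Gal(EI_Q/E)$ with a subgroup of index at most $\delta$.  Its preimage
$U$ in $(\ZZ/Q\ZZ)^\times$ has at least
$\varphi(Q)/\delta \geq Q/(2\delta)$ elements.  For $u \in U$, the
automorphism $\sigma_u$ of $EI_Q$ fixes $q$ and every $c_{ik}$.  By
\eqref{E:Double} and Proposition~\ref{P:Heights}(a),
\[
  \sigma_u(g_{i,n}) = g_{i,u^2n}.
\]
Now $u^2n \equiv v^2n \pmod{Q}$ exactly when $(u/v)^2 \equiv 1$ modulo
$Q/\gcd(n,Q)$.  There are at most four square roots of $1$ modulo a
prime power, and $\gcd(n,Q) < Q_0$.  So each fiber of $u \mapsto u^2n$
has at most $4Q_0$ elements, which gives the count.  The conjugates are
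non-zero and are supported in different classes modulo $Q$, so they are
distinct.
\end{proof}

\section{Galois conjugates and density} \label{S:Density}

\subsection{A Liouville inequality}

\subsubsection{The valuation $\nu$} \label{SSS:Valuation}
Fix an integer $\rho \geq 1$.  For $f \in \cA$ put
\[
  \nu(f) := \inf_{m \geq 0}\, \bigl( \ord \partial_m(f) + 2\rho m \bigr),
\]
and let $\cB$ be the set of $f$ with $\nu(f) > -\infty$.  Substituting
$\eps = q^{2\rho}z$ in $\Theta$ gives an injective ring homomorphism
$\cA \to \power{\LL}{z}$.  Under it $\cB$ is the preimage of the domain
$\power{\FF}{z,q}[q^{-1}]$, and $\nu$ is the pullback of the $q$-adic
valuation of that domain.  Thus $\cB$ is a ring containing $\cM[q]$, and
$\nu$ is a valuation on it.  We extend $\nu|_{\cB}$ to a valuation of an
algebraic closure of the fraction field of $\cB$, and from now on $\nu$
denotes this extension.

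\begin{lemma} \label{L:PolyBound}
If $R \in \FF[X,Y]$ is non-zero and has total degree at most $D$, then
\[
  -D \leq \nu\bigl(R(q,j)\bigr) \leq (2\rho+1)D.
\]
\end{lemma}

\begin{proof}
The lower bound holds because $\nu(q) = 1$ and $\nu(j) = -1$.  Let
$R_s(Y)X^s$ be the leading term of $R$ as a polynomial in $X$.  Then
$\partial_s(R(q,j)) = q^sR_s(j)$, which has order $s - \deg R_s \leq s$.
Hence $\nu(R(q,j)) \leq s + 2\rho s$.
\end{proof}

\begin{proposition} \label{P:Liouville}
Let $f \in \cB$ be non-zero and of degree $m$ over $\FF(q,j)$, with
conjugates $f_1, \dots, f_m$.  Then
\[
  \sum_{s=1}^m \max\bigl(0,\nu(f_s)\bigr) \leq (2\rho+2)\,m\,h(f).
\]
\end{proposition}

\begin{proof}
Let $a_0X^m + \dots + a_m$ be the minimal polynomial of $f$, normalized
as in \eqref{E:MinPoly}.  Then $a_m \neq 0$ and
$\nu(a_m) = \nu(a_0) + \sum_s \nu(f_s)$.  Gauss's lemma for $\nu$ gives
\[
  \min_i \nu(a_i) = \nu(a_0) + \sum_s \min\bigl(0,\nu(f_s)\bigr).
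\]
The sum to be estimated is therefore $\nu(a_m) - \min_i \nu(a_i)$.  Now
apply Lemma~\ref{L:PolyBound} with $D = m\,h(f)$.
\end{proof}

\subsection{The density of the closed support}

\begin{theorem} \label{T:Main}
Let $g \in \LL$ be algebraic over $\FF(q,j)$ and transcendental over
$\FF(q)$.  Let $T$ be a closed set containing $\Supp(g)$.  Then there is
a constant $c > 0$ such that, for all sufficiently large $N$,
\[
  \#\bigl( T \cap [-N,N] \bigr) \geq c\sqrt{N}.
\]
\end{theorem}

\begin{proof}
Some power $g^{p^e}$ lies in $\cA$, and it is supported in the closed
set $p^eT$.  The conclusion for $p^eT$ implies the conclusion for $T$.
We may therefore assume that $g \in \cA$.

Let $\delta$, $C_1$, $\rho$, and $Q_0$ be as in \S\ref{S:Double}, and
define $\nu$ using this value of $\rho$.  Set
\[
  \kappa := \frac{1}{16\delta Q_0}, \qquad
  C_2 := (2\rho+2)\delta C_1, \qquad
  \lambda := 2(\rho+1) + \frac{2C_2}{\kappa}.
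\]
We claim that for every power $Q \geq Q_0$ of $p$,
\begin{equation} \label{E:Claim}
  \#\bigl( T \cap [-\lambda Q^2, \lambda Q^2] \bigr) > \kappa Q.
\end{equation}
The theorem follows, with $c = \kappa/(p\sqrt{\lambda})$, on taking the
largest $Q$ with $\lambda Q^2 \leq N$.

Suppose that \eqref{E:Claim} fails for some $Q$.  Choose $g_{i,n}$ by
Lemma~\ref{L:Nonzero}.  By Proposition~\ref{P:Orbit} it has at least
$2\kappa Q$ distinct conjugates $g_{i,n'}$.  They lie in $\cB$ by
Proposition~\ref{P:DoubleBounds}(b).  For at least $\kappa Q$ of them,
the class $i + n' + Q\ZZ$ does not meet
$T \cap [-\lambda Q^2,\lambda Q^2]$.

Fix such an $n'$, and let $e \in \Supp(\partial_m(g_{i,n'}))$ for some
$m \geq 0$.  Proposition~\ref{P:DoubleBounds}(c) gives
$|e| > \lambda Q^2$.  If $e > 0$, then $e + 2\rho m > \lambda Q^2$.  If
$e < 0$, then Proposition~\ref{P:DoubleBounds}(b) gives
$\rho m \geq |e| - (\rho+1)Q$, whence
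$e + 2\rho m \geq |e| - 2(\rho+1)Q$.  Since this holds for all $m$ and
$e$,
\[
  \nu(g_{i,n'}) \geq \lambda Q^2 - 2(\rho+1)Q \geq \frac{2C_2}{\kappa}\,Q^2 .
\]
The valuations of these conjugates thus have sum at least $2C_2Q^3$.  By
Propositions~\ref{P:Liouville} and~\ref{P:DoubleBounds}(a), the sum is
at most
\[
  (2\rho+2)\cdot\delta Q\cdot C_1Q^2 = C_2Q^3 .
\]
This contradiction proves \eqref{E:Claim}.
\end{proof}

\subsubsection{Example}
Let $T$ be the set of integers $n$ such that $\ell^3 \mid n$ for every
prime $\ell \mid n$.  It is closed.  Each non-zero element has the form
$\pm a^3b^4c^5$, so $T$ has $O(N^{1/3})$ elements in $[-N,N]$.  Hence
any series supported in $T$ is either algebraic over $\FF(q)$ or
transcendental over $\FF(q,j)$.  This applies to all $\FF$-linear
combinations of the series $\vartheta_d$ with $d \geq 3$.

\section{Application to polynomial exponents}

In this section $P \in \QQ[X]$ has degree $d \geq 3$ and positive
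leading coefficient, and $P(\ZZ) \subseteq \ZZ$.

\subsection{The closure of a set of polynomial values}
The set $P(\ZZ)$ need not be closed.  We bound its closure by the method
used in \cite[\S 9.7]{serre} to count integers in thin sets.

\begin{proposition} \label{P:Closure}
The closure of $P(\ZZ)$ has $O(N^{1/d})$ elements in $[-N,N]$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the splitting field of $P(X) - t$ over $\QQ(t)$.  Let
$n$ lie in the closure of $P(\ZZ)$, and assume that it is not one of the
finitely many critical values of $P$.  Then $P(X) - n$ is separable and
has a root modulo almost every prime.  By Chebotarev's theorem, every
element of its Galois group fixes a root.

As a permutation group, this Galois group is the decomposition group
$H \subseteq \Gal(\Omega/\QQ(t))$ of a place above $t = n$.  The fixed
field $\Omega^H$ has a place of degree one above $t = n$.  It is
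therefore the function field of a smooth, projective, geometrically
irreducible curve $Y$ over $\QQ$, and $n \in t(Y(\QQ))$.  There are only
finitely many possibilities for $H$.  So it suffices to fix one and
count the integers of $[-N,N]$ in $t(Y(\QQ))$.

The inertia groups above $t = \infty$ are generated by $d$-cycles.
Their non-trivial elements fix no root, so they meet $H$ trivially.
Hence every pole of $t$ on $Y$ has order $d$, and $t$ has degree $sd$,
where $s$ is the number of geometric poles.

If $Y$ has positive genus, then by Siegel's theorem on integral points,
$t$ is an integer at only finitely many points of $Y(\QQ)$.  Otherwise
$Y \cong \PP^1$ over $\QQ$.  If $s \geq 2$, the points at which $t$ is
an integer in $[-N,N]$ have multiplicative height $O(N^{1/(sd)})$, and
so their number is $O(N^{2/(sd)}) = O(N^{1/d})$.  If $s = 1$, then $t$
is a polynomial of degree $d$ in a suitable coordinate $x$.  The
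relevant values of $x$ have bounded denominator and size $O(N^{1/d})$,
which gives the same bound.
\end{proof}

\subsection{Algebraic independence}

\begin{theorem} \label{T:Poly}
Let $g = \sum_{n \geq 1} a_n q^{P(n)}$ with arbitrary $a_n \in \FF$.
\begin{enumerate}
\item[(a)] Either $g$ is algebraic over $\FF(q)$, or $q$, $f$, $g$ are
algebraically independent over $\FF$ for every non-constant $f \in \cM$.
\item[(b)] If $a_n \neq 0$ for all large $n$, the second alternative
holds.
\end{enumerate}
In particular, $\vartheta_2$ and $\vartheta_d$ are algebraically
independent over $\FF_p(q)$ for every prime $p$ and every $d \geq 3$.
\end{theorem}

\begin{proof}
Suppose that $g$ is transcendental over $\FF(q)$.  Since $1/d < 1/2$,
Theorem~\ref{T:Main} and Proposition~\ref{P:Closure} show that $g$ is
transcendental over $\FF(q,j)$.  For non-constant $f \in \cM$, the
fields $\FF(q,f)$ and $\FF(q,j)$ have the same algebraic closure.
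Together with Theorem~\ref{T:Voloch} this proves (a).

For (b) we must show that $g$ is transcendental over $\FF(q)$.  This is
classical \cite{cobham}, and we include a short proof.  If $g$ is
algebraic over $\FF(q)$, then it is separable by \S\ref{SSS:Sep}.  So
for each $Q$ we can write $g = \sum_{i<Q} q^ic_i^Q$ with
$c_i \in \FF(q,g)$.  These are the elements $c_{i0}$ of
\S\ref{SSS:Double}, and they lie in the space $W$ of
Lemma~\ref{L:Christol}.  The non-zero elements of $W$ have order at most
some constant $C$.  Hence every class modulo $Q$ that meets $\Supp(g)$
contains an element of $\Supp(g)$ that is at most $(C+1)Q$.  It follows
that $\Supp(g)$ meets only $O(Q^{1/d})$ classes.

On the other hand, $\Supp(g)$ contains $P(n)$ for all large $n$, and
these values are dense in $P(\ZZ_p)$.  By Hensel's lemma $P(\ZZ_p)$
contains an open ball.  So $\Supp(g)$ meets $\gg Q$ classes modulo $Q$,
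a contradiction.

The last assertion is the case $P = X^d$, $a_n = 1$, and
$f = \vartheta_2$; see \S\ref{SSS:Forms}.
\end{proof}

\begin{corollary} \label{C:Values}
Let $k$ be a global function field of characteristic $p$, and let $k_v$
be its completion at a place $v$.  Let $\alpha \in k_v$ satisfy
$0 < |\alpha|_v < 1$, and put $\beta := \sum_{n \geq 1} \alpha^{P(n)}$.
\begin{enumerate}
\item[(a)] If $\alpha$ is algebraic over $k$, then
$\sum_{n \geq 1} \alpha^{n^2}$ and $\beta$ are algebraically independent
over $k$.
\item[(b)] If $\alpha$ is the Tate period of an elliptic curve over $k$
with split multiplicative reduction at $v$, then $\alpha$ and $\beta$
are algebraically independent over $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Evaluation at $\alpha$ embeds the field $\laurent{\FF_p}{q}$ in $k_v$.
By Theorem~\ref{T:Poly}, each of the triples
$(\alpha,\vartheta_2(\alpha),\beta)$ and $(\alpha,j(\alpha),\beta)$ is
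algebraically independent over $\FF_p$.  In case (a), the fields $k$ and
$\FF_p(\alpha)$ have the same algebraic closure.  In case (b),
$j(\alpha)$ is the invariant of the curve, so $k$ is algebraic over
$\FF_p(j(\alpha))$.
\end{proof}

\end{document}
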